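# The μ = τ conjecture for matrix singularities: counterexamples and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goryunov conjectured that the singular Milnor number $\mu_\Delta$ of a family of symmetric, square or skew-symmetric matrices equals its SL Tjurina number $\tau$. We prove that $\mu_\Delta\le\tau$ always holds, and we disprove the conjecture for each of the three types. We determine all matrix sizes and numbers of parameters for which it is true, and give exact formulas for $\tau-\mu_\Delta$ in the first cases where it fails. We also extend Goryunov's theorem on families with a generic linear part of corank one to arbitrary linear parts of corank at most 4, 2 and 1 respectively. These three bounds are optimal.

## 1. Results

Let $V$ be the space $\mathrm{Sym}_n$, $\mathrm{Sq}_n$ or $\mathrm{Sk}_n$ of symmetric, arbitrary or skew-symmetric complex $n\times n$ matrices, with $n$ even in the last case. Put $N=\dim V$. Let $f$ be the determinant (the Pfaffian on $\mathrm{Sk}_n$) and $\Delta=\{f=0\}$. Let $\mathfrak g$ be $\mathfrak{sl}_n$ acting by congruence, or $\mathfrak{sl}_n\times\mathfrak{sl}_n$ on $\mathrm{Sq}_n$.

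For a holomorphic germ $M:(\mathbb C^s,0)\to V$ with $M(0)\in\Delta$, set
$$T^1(M)=\frac{V\otimes\mathcal O}{\mathcal O\langle\partial M/\partial z_i\rangle+\mathcal O\cdot\mathfrak gM},\qquad \tau(M)=\dim T^1(M),\qquad \mathcal O=\mathcal O_{\mathbb C^s,0}.$$
Call $M$ *finite* if $\tau(M)<\infty$. For a generic perturbation $M'$ of a finite germ, the local set $M'^{-1}(\Delta)$ is homotopy equivalent to a wedge of spheres. Their number $\mu_\Delta(M)$ is the sum of the Milnor numbers of the critical points of $f\circ M'$ off its zero level. These facts are due to Lê and Siersma; see [G, §3].

We use the following constants. The first is the codimension of $\operatorname{Sing}\Delta$ in $V$.

| | Sym | Sq | Sk |
|---|---|---|---|
| $c$ | 3 | 4 | 6 |
| $n_0$ | 4 | 3 | 6 |
| $s_0$ | 5 | 6 | 9 |
| $d_0$ | 4 | 2 | 1 |

Throughout, $s\ge c$, which is the standing assumption of [G].

**Conjecture** (Goryunov [G]; also [FZ, Conjecture 5.13]). Every finite germ satisfies $\mu_\Delta=\tau$.

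**Previous results.**

- Goryunov and Mond [GM] proved the equality for $s=c$, and also for $s=c-1$.
- Damon and Pike [DP] considered germs with $M(0)=0$ and a *generic* linear part of rank $N-1$. They proved the equality for small sizes and conjectured it for all sizes.
- Goryunov [G] proved the Damon–Pike conjecture. He also proved the equality for the families attached to boundary function singularities, again of rank $N-1$, and for all simple symmetric and square singularities.

To my knowledge the general conjecture has remained open. In the following theorems $M$ is a finite germ.

**Theorem A.** We have $\mu_\Delta(M)\le\tau(M)$. Whether equality holds depends only on the 1-jet of $M$, and it is a Zariski open condition on that jet.

**Theorem B.** The conjecture holds for all finite germs $(\mathbb C^s,0)\to V$ if and only if $n<n_0$ or $s<s_0$. More precisely:

1. If $\operatorname{corank}M(0)<n_0$ or $s<s_0$, then $\mu_\Delta=\tau$.
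2. If $\operatorname{corank}M(0)\ge n_0$, $s\ge s_0$ and $\operatorname{rk}dM(0)\le s_0$, then $\mu_\Delta<\tau$. Such finite germs exist for all $n\ge n_0$ and $s\ge s_0$.

**Theorem C.** Let $M(0)=0$, and let $\Sigma$ be the space defined by the entries of $M$. Write $\Omega^p_\Sigma$ for its module of Kähler $p$-forms, taken to be zero for $p<0$. Then
$$\tau-\mu_\Delta=\begin{cases}\dim\Omega_\Sigma^{s-5}&\text{for }\mathrm{Sym}_4\text{ and all }s,\\ \dim\Omega_\Sigma^{s-6}&\text{for }\mathrm{Sq}_3\text{ and all }s,\\ \dim H_1(M)-\dim\mathcal O_\Sigma&\text{for }\mathrm{Sk}_6\text{ and }s=9.\end{cases}$$
Here $H_1(M)$ is the first Koszul homology of the 15 entries of $M$ on $\mathcal O$.

**Theorem D.** For all $n$ and $s$, if $M(0)=0$ and $\operatorname{rk}dM(0)\ge N-d_0$, then $\mu_\Delta=\tau$. For each type, this is false with $d_0+1$ in place of $d_0$, already when $n=n_0$.

**A counterexample that can be checked by hand.** Let $M$ be the inclusion of a general 6-dimensional subspace $L\subset \mathrm{Sq}_3$. It is transverse to the rank strata away from $0$, and $\det|_L$ has no critical points off its zero level. So $M$ is finite. In degrees 0 and 1, $T^1(M)$ is $V/L$ and $\operatorname{Hom}(L,V/L)/\mathfrak g$. Hence
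$$\tau\ge 3+(18-16)=5.$$
For general $x_0$, the space $x_0+L$ is transverse to all strata, so it computes $\mu_\Delta$. An invertible $x\in x_0+L$ is critical for $\det$ exactly when $x^{-1}\in L^\perp$. The map $x\mapsto[x^{-1}]$ identifies this critical scheme with an open subscheme of
$$\{[y]\in\mathbb P(L^\perp)=\mathbb P^2:\ \operatorname{adj}y\in\mathbb Cx_0+L\},$$
an intersection of two conics. Therefore $\mu_\Delta\le4$.

**Sources of the methods.** Comparing $\mu$ and $\tau$ through the Cohen–Macaulay property of a relative $T^1$ is a standard idea [DM, GM]. Our universal module comes from a generic residual intersection, cf. [HU]. The description of invariant ideals by partitions goes back to [DEP], and the multiplier ideals in §4 are known [HV]. Computing Ext modules by equivariant filtrations and Bott's theorem follows Raicu and Weyman [RW]. We derive the cases we need.

## 2. A module on the space of 1-jets

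Put $R=\mathbb C[V]$ and $r=\deg f$. For $r=1$, $T^1(M)$ is the Jacobian algebra of a function and everything is classical. So assume $r\ge2$.

The Jacobian ideal $I$ of $f$ is the prime ideal of $\operatorname{Sing}\Delta$. The resolutions of Józefiak, Gulliksen–Negård and Józefiak–Pragacz, recalled in [GM], show that $\operatorname{pd}R/I=c$ and give a presentation
$$\mathfrak g\otimes R\to V\otimes R\xrightarrow{df}I\to0.$$

Let $U=\mathbb C^s$, with basis $u_1,\dots,u_s$. Let $Y=V\times\operatorname{Hom}(U,V)$ be the space of 1-jets $(x,A)$, with coordinate ring $R[A]$. Define
$$g_l=df_x(Au_l),\qquad \mathcal T=I[A]/(g_1,\dots,g_s)=(V\otimes R[A])/(\mathfrak gx+\operatorname{im}A).$$
Then $T^1(M)$ is the pull-back of $\mathcal T$ under $j^1M=(M,dM)$.

**Lemma 2.1.** The support of $\mathcal T$ has codimension at least $s$. Its part over $\Delta$ has codimension at least $s+1$. Every point of $Y$ is the 1-jet of a finite germ.

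*Proof.* Off $\Delta$ the support is given by $df_x\circ A=0$, which imposes $s$ conditions on $A$. For $x\in\Delta$, the space $\mathfrak gx$ is the tangent space of the rank stratum. So $(x,A)$ is in the support exactly when some line conormal to the stratum annihilates $\operatorname{im}A$. The projectivised conormal bundles have dimension $N-1$. Hence such jets form a set of dimension at most $N-1+(N-1)s=\dim Y-s-1$.

Now add general terms of degrees 2 and 3 to $x+Az$. For fixed $z\ne0$, the affine map from their coefficients to $j^1M(z)$ is onto. By a dimension count, for general coefficients only finitely many $z\neq0$ are sent to the support. ∎

Fix a finite germ $M$. Take a versal deformation of $M$ and add to it an arbitrary affine map $U\to V$. This gives a versal deformation $M_t$, $t\in\Lambda$, for which $\Phi(z,t)=j^1M_t(z)$ is a submersion.

**Lemma 2.2.** Let $C$ be a finitely generated $R[A]$-module, supported in $\operatorname{supp}\mathcal T$ and isomorphic to $\mathcal T$ off $\Delta$. Then the stalk $\Phi^*C$ at the origin is a finite $\mathcal O_\Lambda$-module of rank $\mu_\Delta(M)$. It is free if and only if $\operatorname{pd}C\le s$ at $j^1M(0)$.

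*Proof.* The support of $\Phi^*C$ meets $t=0$ at most in the origin, so the preparation theorem gives finiteness. By Lemma 2.1, the part of the support over $\Delta$ has dimension less than $\dim\Lambda$. It therefore misses a generic fibre. Off $\Delta$, the restriction of $\Phi^*\mathcal T$ to a fibre is the Jacobian algebra of $f\circ M_t$. This gives the rank.

The flat map $\Phi$ preserves projective dimension. By the Auslander–Buchsbaum formula, $\operatorname{pd}C\le s$ is equivalent to $\operatorname{depth}\Phi^*C\ge\dim\Lambda$, that is, to freeness over $\mathcal O_\Lambda$. ∎

**Proof of Theorem A.** The $\mathcal O_\Lambda$-module $\Phi^*\mathcal T$ has rank $\mu_\Delta$ and has $\tau$ minimal generators. So $\mu_\Delta\le\tau$, with equality exactly when $\operatorname{pd}\mathcal T\le s$ at $j^1M(0)$. This condition is Zariski open. ∎

Call a jet *good* if $\operatorname{pd}\mathcal T\le s$ there, and *bad* otherwise. At a good jet all associated primes of $\mathcal T$ have height at most $s$. By Lemma 2.1,
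$$\text{at a good jet, }\mathcal T\text{ has no nonzero submodule supported over }\Delta.\tag{1}$$

We also use the standard reduction by a Schur complement [G, §1]. It replaces $M$ by a family of size $\operatorname{corank}M(0)$ that vanishes at the origin. It preserves $\mu_\Delta$ and $\tau$ and does not increase $\operatorname{rk}dM(0)$.

## 3. A Koszul complex on a log resolution

Put $a=c-2$. For $1\le j\le r$, let $\Delta_j$ be the locus of corank at least $j$ (at least $2j$ in the skew case). Its codimension is $c_j=j+a\binom j2$. Let $P_j$ be its prime ideal, so that $I=P_2$.

Let $X\to V$ be the usual log resolution, obtained by blowing up $\Delta_r=\{0\}$ and then the strict transforms of $\Delta_{r-1},\dots,\Delta_2$. Its exceptional divisors $X_j$ measure the order of vanishing along $\Delta_j$. Writing $m_+=\max(m,0)$, we have
$$\omega_X=\mathcal O_X\Big(\sum_j(c_j-1)X_j\Big),\qquad P_l\mathcal O_X=\mathcal O_X\Big(-\sum_j(j-l+1)_+X_j\Big)\quad(l\ge2).$$
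These formulas follow by induction on $r$. Indeed, after the first blow-up the matrix is locally equivalent to $u\cdot(1\oplus x')$, where $u=0$ is the exceptional divisor and $x'$ is a generic matrix of the next smaller size.

Put $\mathcal L=I\mathcal O_X$. The formulas give $\omega_X^{-1}=P_2^{a+1}\prod_{l\ge3}P_l^a\cdot\mathcal O_X$. Local vanishing [L, Theorem 9.4.1] says that $\omega_X\otimes\mathfrak a\mathcal O_X$ has no higher cohomology when $\mathfrak a$ is a product of the $P_l$. Hence $\mathcal L^k$ and $\omega_X\otimes\mathcal L^k$ have no higher cohomology for $k\ge0$. Also $H^0(X,\mathcal L)=I$, because $I$ is radical.

Let $J_k=H^0(X,\omega_X\otimes\mathcal L^k)\subset R$ be the multiplier ideal of $I^k$. Grothendieck duality gives
$$\mathbf R\Gamma(X,\mathcal L^{-k})=\mathbf R\operatorname{Hom}_R(J_k,R)\qquad(k\ge0).\tag{2}$$

The $g_l$ are sections of $\mathcal L$ on $X\times\operatorname{Hom}(U,V)$. Since $V\otimes\mathcal O_X\to\mathcal L$ is onto, their zero scheme $Z$ is a vector subbundle of codimension $s$. So the Koszul complex with terms $\wedge^jU\otimes\mathcal L^{1-j}$ resolves $\mathcal L|_Z$. Put
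$$\mathcal C=\mathbf R\Gamma(Z,\mathcal L),\qquad C=H^0(\mathcal C).$$
There is a $GL(U)$-equivariant spectral sequence
$$E_1^{-j,i}=\wedge^jU\otimes H^i(X,\mathcal L^{1-j})\otimes\mathbb C[A]\ \Longrightarrow\ H^{i-j}(\mathcal C),\qquad E_2^{0,0}=\mathcal T.\tag{3}$$
Its limit vanishes in negative degrees. The edge map $\mathcal T\to C$ is an isomorphism off $\Delta$. Since $Z$ is irreducible, $C$ is supported in $\operatorname{supp}\mathcal T$. Thus Lemma 2.2 applies to $C$.

**Lemma 3.1.** If $H^i(\mathcal C)=0$ at a jet for all $i>0$, then $\operatorname{pd}C\le s$ there.

*Proof.* The Koszul complex gives a finite filtration of $\mathcal C$. The piece with $j=0$ is $I[A]$, of projective dimension $c-1\le s$. By (2), the piece with $1\le j\le s$ is a bounded complex of free modules in cohomological degrees at least $-j$. So the derived fibre of $\mathcal C$ has no cohomology below degree $-s$. By hypothesis $\mathcal C\simeq C$ at the jet. ∎

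Call $k\ge0$ *regular* if $H^i(X,\mathcal L^{-k})=0$ for all $i\ge\max(k,1)$. The value $0$ is regular. For $k\ge1$, regularity means $\operatorname{pd}R/J_k\le k$, by (2).

**Corollary 3.2.** If every $k\le s-1$ is regular, then every jet is good.

*Proof.* The only terms of (3) of total degree at least $-1$ are $E^{0,0}$ and $E^{-1,0}$. Hence $\mathcal C\simeq\mathcal T$, and Lemma 3.1 applies. ∎

## 4. The regular values of $k$

Write $V^*=\operatorname{Sym}^2W$, $W_1\otimes W_2$ or $\wedge^2W$, and let $\mathbb S$ denote Schur functors. By [W, §2.3], $R=\bigoplus R_\lambda$ without multiplicities, over partitions $\lambda=(\lambda_1,\dots,\lambda_r)$. Here $R_\lambda$ is respectively
$$\mathbb S_{2\lambda}W,\qquad \mathbb S_\lambda W_1\otimes\mathbb S_\lambda W_2,\qquad \mathbb S_{(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)}W.$$
Its highest weight vector is $\prod\delta_i^{\lambda_i-\lambda_{i+1}}$, where $\delta_i$ is the leading minor or Pfaffian of degree $i$. So $R_\lambda$ vanishes along $\Delta_j$ to order
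$$o_j(\lambda)=\lambda_{r-j+1}+\dots+\lambda_r.$$

It follows that $J_k$ is the sum of the $R_\lambda$ satisfying
$$o_j(\lambda)>k(j-1)-c_j\qquad(2\le j\le r).\tag{4}$$
If $j\ge3$ and $k<c_j$, condition $j$ follows from condition $j-1$, because
$$o_j\ge\tfrac j{j-1}\,o_{j-1}\ge\tfrac j{j-1}\big(k(j-2)-c_{j-1}+1\big)=k(j-1)-c_j+\tfrac{c_j-k}{j-1}.$$
In particular $J_k=R$ for $k<c$, and $J_k$ is a symbolic power in the next range:
$$J_k=I^{(k-c+1)}\qquad(c\le k<3a+3).\tag{5}$$

### Modules on Grassmannians

Fix $1\le j\le r$. Let $G$ be the Grassmannian with tautological sequence $0\to S\to W\to Q\to0$, where $S$ has rank $j$ (rank $2j$ in the skew case). In the square case, $G$ is the product $G_1\times G_2$ of two such Grassmannians.

We use Bott's theorem [W, Corollary 4.1.9]. To find the cohomology of $\mathbb S_\beta Q\otimes\mathbb S_\gamma S$, add $\rho=(n-1,\dots,0)$ to $(\beta\mid\gamma)$. If an entry is repeated, all cohomology vanishes. Otherwise the only nonzero group is in degree equal to the number of inversions. It is irreducible, with highest weight the sorted sequence minus $\rho$.

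Let $\eta$ be $\operatorname{Sym}^2Q$, $Q_1\otimes Q_2$ or $\wedge^2Q$. Define $\nu$ in the same way from $S$. Decompose $\operatorname{Sym}^\bullet\eta=\bigoplus\eta_\alpha$ and $\operatorname{Sym}^\bullet\nu=\bigoplus\nu_\sigma$ as for $R$. Let $D$ be the line bundle $\eta_{(1^{r-j})}$. For a partition $\sigma=(\sigma_1,\dots,\sigma_j)$ and an integer $e\ge\sigma_1$, define the $R$-module
$$\mathcal M(\sigma,e)=H^0(G,\operatorname{Sym}^\bullet\eta\otimes D^e\otimes\nu_\sigma)=\bigoplus_{\alpha_1\ge\dots\ge\alpha_{r-j}\ge e}R_{(\alpha,\sigma)}.$$
The second equality, and the vanishing of the higher cohomology, follow from Bott's theorem. Put $\mathcal M(\sigma)=\mathcal M(\sigma,\sigma_1)$.

**Lemma 4.1.** We have $P_j^{(m)}/P_j^{(m+1)}\cong\bigoplus_{|\sigma|=m}\mathcal M(\sigma)$. Every equivariant subquotient module of $R$ with the same constituents as $\mathcal M(\sigma,e)$ is isomorphic to it.

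*Proof.* The vector bundle $\operatorname{Spec}_G\operatorname{Sym}^\bullet\eta$ resolves $\Delta_j$. At a general point, $\nu$ is the conormal space of $\Delta_j$. So taking the Taylor term of order $m$ gives an equivariant $R$-linear injection
$$P_j^{(m)}/P_j^{(m+1)}\to H^0(G,\operatorname{Sym}^\bullet\eta\otimes\operatorname{Sym}^m\nu).$$
Both sides are the sum of the $R_\lambda$ with $o_j(\lambda)=m$, so it is an isomorphism.

Thus $\mathcal M(\sigma,e)\subset\mathcal M(\sigma)$ is a subquotient of $R$. Since $R$ has no multiplicities, an equivariant subquotient is determined by its constituents: its multiplication is that of $R$, followed by projection. ∎

Duality for the same resolution gives
$$\operatorname{Ext}_R^{c_j+i}(\mathcal M(\sigma),R)=\bigoplus_\alpha H^i(G,\eta_\alpha\otimes\omega\otimes D^{-\sigma_1}\otimes\nu_\sigma^*).\tag{6}$$
Here $\omega=\omega_G\otimes\det\eta$. In the three cases it is $(\det Q)^{1-j}$, $(\det Q_1\otimes\det Q_2)^{-j}$ and $(\det Q)^{-2j-1}$.

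For $j=2$ put $t=\sigma_1-\sigma_2$. Up to adding a constant, the sequences $(\beta\mid\gamma)+\rho$ for the summands of (6) are
$$\begin{array}{ll}\text{Sym:}&(\dots,\,2\alpha_{r-3}+3,\ 2\alpha_{r-2}+2\mid 2t+2,\ 1),\\ \text{Sq, on each factor:}&(\dots,\,\alpha_{r-2}+2\mid t+3,\ 2),\\ \text{Sk:}&(\dots,\,\alpha_{r-2}+5,\ \alpha_{r-2}+4\mid t+8,\ t+7,\ 6,\ 5).\end{array}\tag{7}$$

**Proposition 4.2.**

1. Every $k\le s_0-2$ is regular. If $n<n_0$, every $k$ is regular.
2. For $\mathrm{Sym}_4$ and $\mathrm{Sq}_3$, the only nonzero group $H^i(X,\mathcal L^{-k})$ with $i\ge k\ge1$ has $i=k=s_0-1$. It is one-dimensional.
3. For $\mathrm{Sk}_6$, such a group can be nonzero only for $(i,k)=(9,8)$ and $(9,9)$. The first is one-dimensional.

*Proof.* Every $k\le c$ is regular, since $J_k$ is $R$ or $I$. Every $k\ge N$ is regular by Hilbert's syzygy theorem. This settles $r=2$, where $N=c$. For the other cases we use (5), filter $R/I^{(m)}$ by the $\mathcal M(\sigma_1,\sigma_2)$ with $|\sigma|<m$, and count inversions in (7).

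*$\mathrm{Sym}_3$.* There is at most one inversion, so $\operatorname{pd}R/I^{(m)}\le4$. The remaining values $k=4,5$ are therefore regular.

*$\mathrm{Sk}_n$, $k=7$.* Here $J_7=I^{(2)}$, so $t\le1$. Two consecutive integers, both at least 4, that avoid $5,6,t+7,t+8$ must exceed $t+8$. So there are no inversions, and $\operatorname{pd}R/J_7=6$. This completes part 1.

*$\mathrm{Sq}_3$.* There is at most one inversion on each factor, so $\operatorname{pd}R/I^{(m)}\le6$. Hence $k=6,7,8$ are regular. For $t\le1$, the only sequence with an inversion and no repetition is $(3\mid4,2)$. It gives $\operatorname{Ext}^6(R/J_5,R)=\mathbb C$.

*$\mathrm{Sk}_6$.* The number of inversions is 0 or 4, so $\operatorname{Ext}^i(R/I^{(m)},R)=0$ unless $i=6$ or $10$. For $t\le2$, four inversions occur only for $(8,7\mid10,9,6,5)$. It gives $\operatorname{Ext}^{10}(R/J_8,R)=\mathbb C$. Since (5) applies to all $k<15=N$, part 3 follows.

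*$\mathrm{Sym}_4$.* There are at most two inversions, so $\operatorname{pd}R/I^{(m)}\le5$ and $k=5$ is regular. For $t\le1$, two inversions occur only for $(3,2\mid4,1)$. It gives $\operatorname{Ext}^5(R/J_4,R)=\mathbb C$.

For $6\le k\le9$, only the conditions $j=2,3$ of (4) matter. Filter $I^{(k-2)}/J_k$ by the order along $\Delta_3$. The quotients are sums of modules $\mathcal M(\sigma_1,\sigma_2,\sigma_3)$ with $\sigma_2+\sigma_3\ge k-2$ and $|\sigma|\le2k-6$. Here $c_3=6$, and the sequences for (6) are
$$(2\alpha_1+3\mid2(\sigma_1-\sigma_3)+4,\ 2(\sigma_1-\sigma_2)+3,\ 2).$$
For $k=6$ only $\sigma=(2,2,2)$ occurs, with no inversions. For $k=7$ only $\sigma=(3,3,2)$ occurs, with at most one. For $k=8,9$ there are at most two. In each case $\operatorname{pd}R/J_k\le k$. ∎

**Proof of Theorem B(1).** Reduce to $M(0)=0$, and combine Proposition 4.2(1) with Corollary 3.2. ∎

## 5. A symmetry of the Rees algebra

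For $b\ge0$ let $I_b=H^0(X,\mathcal L^b)$. This is the sum of the $R_\lambda$ with $o_j(\lambda)\ge b(j-1)$ for all $1\le j\le r$. Equivalently,
$$I_b=\bigoplus\Big\{R_\lambda:\ \sum_i(b-\lambda_i)_+\le b\Big\}.\tag{8}$$
Write $R[f^{-1}]=\bigoplus R_\lambda$, now over all non-increasing $\lambda\in\mathbb Z^r$. With a new variable $\theta$, form the algebra
$$\mathcal R=\bigoplus_{b\ge0}I_b\,(\theta/f)^b=\bigoplus\Big\{\theta^bR_\lambda:\ \sum_i(-\lambda_i)_+\le b\Big\}.$$
It contains the entries of the matrices $x$ and $y=\theta x^{-1}$. The entries of $y$ span the space of the elements $(\partial_vf)\theta/f$, $v\in V$. Give $\theta^bR_\lambda$ the bidegree $(|\lambda|+b,\,b)$, so that $x$ and $y$ have bidegrees $(1,0)$ and $(0,1)$.

The involution $(x,\theta)\mapsto(\theta x^{-1},\theta)$ sends $\theta^bR_\lambda$ to $\theta^{b+|\lambda|}R_{(-\lambda_r,\dots,-\lambda_1)}$. Since $\sum(\lambda_i)_+=|\lambda|+\sum(-\lambda_i)_+$, it preserves $\mathcal R$. It exchanges $x$ and $y$. Hence the part of $\mathcal R$ of $x$-degree $e$ is, as a graded $\mathbb C[y]$-module,
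$$\mathcal R_{e,*}\cong I_e\big(e(r-1)\big),\tag{9}$$
with $I_e$ written in the variables $y$.

The sections $y$ of $\mathcal L$ define a proper map $\psi:X\to V\times\mathbb P^{N-1}$. So $\mathcal R$ is a finite $\mathbb C[x,y]$-module with associated sheaf $\psi_*\mathcal O_X$. The higher direct images of $\mathcal O_X$ vanish, because $\mathcal L^b$ has no higher cohomology for $b\ge0$. Consequently, for all $b\in\mathbb Z$,
$$H^i(X,\mathcal L^b)=\bigoplus_{e\ge0}H^i\big(\mathbb P^{N-1},\widetilde I_e(e(r-1)+b)\big),\tag{10}$$
compatibly with multiplication by $y$.

For $V=\mathrm{Sym}_4,\mathrm{Sq}_3,\mathrm{Sk}_6$ put $i_0=4,5,9$ respectively. By Proposition 4.2, $H^{i_0}(X,\mathcal L^{1-s_0})=\mathbb C$.

**Lemma 5.1.** For $n=n_0$, multiplication by the sections $\partial_vf$ induces a surjection
$$H^{i_0}(X,\mathcal L^{-s_0})\to V^*\otimes H^{i_0}(X,\mathcal L^{1-s_0})=V^*.$$

*Proof.* Let $B\subset\mathbb P^{N-1}$ be the variety of matrices of minimal rank. It is the quadratic Veronese $\mathbb P^3$, the Segre $\mathbb P^2\times\mathbb P^2$, or $\mathrm{Gr}(2,6)$. In each case $\dim B=i_0-1$ and $\omega_B=\mathcal O_B(3-s_0)$. We claim that for $i=i_0$ one summand of (10) is $H^{i_0-1}(B,\mathcal O_B(b+2))$.

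For $\mathrm{Sq}_3$ and $\mathrm{Sk}_6$ take $e=1$, since $I_1=I$ is the ideal of $B$.

For $\mathrm{Sym}_4$ take $e=2$. By (8), $I^{(2)}/I_2$ has constituents $(\lambda_1,1,1,1)$, so it is $f\cdot R/P_3$. Here $P_3$ is the ideal of $B$. We showed that $\operatorname{pd}R/I^{(2)}=5$, so $I^{(2)}$ has depth 6. Its sheaf therefore has no $H^3$ or $H^4$ in any twist. This gives $H^4(\widetilde I_2(6+b))=H^3(B,\mathcal O_B(b+2))$.

On these summands, the pairing in the lemma is Serre dual to the isomorphism $V\otimes H^0(\mathcal O_B)\to H^0(\mathcal O_B(1))$. ∎

## 6. The difference $\tau-\mu_\Delta$

Let $n=n_0$ and $s\ge s_0$. Define
$$\mathcal N=\operatorname{coker}\big(\wedge^{s_0+1}U\otimes V^*\otimes\mathbb C[A]\to\wedge^{s_0}U\otimes\mathbb C[A]\big),$$
where $\phi\in V^*$ acts by contraction with $\phi\circ A$. We regard $\mathcal N$ as an $R[A]$-module on which $x$ acts by zero. The isomorphisms $\wedge^pU\cong\wedge^{s-p}U^*$ give $\mathcal N\cong\wedge^{s-s_0}\operatorname{coker}(A^{\mathsf T})$. Therefore
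$$(j^1M)^*\mathcal N\cong\Omega_\Sigma^{s-s_0},\qquad\operatorname{supp}\mathcal N=\{x=0,\ \operatorname{rk}A\le s_0\}.\tag{11}$$

**Proposition 6.1.** We have $\operatorname{pd}C\le s$ everywhere, and there are exact sequences
$$0\to\mathcal N\to\mathcal T\to C\to0\quad(\mathrm{Sym}_4,\ \mathrm{Sq}_3),\qquad\mathcal T\to C\to\mathcal N\to0\quad(\mathrm{Sk}_6).$$
For $\mathrm{Sk}_6$ and $s=9$, the map $\mathcal T\to C$ is injective.

*Proof.* By Proposition 4.2, (3) has no terms of positive total degree. So $\operatorname{pd}C\le s$ by Lemma 3.1. Lemma 5.1 gives $E_2^{-s_0,i_0}=\mathcal N$.

For $\mathrm{Sk}_6$, the terms of total degree 0 are $E^{0,0}$ and $E^{-9,9}$. Those of total degree $-1$ are $E^{-1,0}$ and $E^{-10,9}$, and the last is absent when $s=9$. This proves the skew statements.

For $\mathrm{Sym}_4$ and $\mathrm{Sq}_3$, the only term of total degree 0 is $E^{0,0}$. The term $E^{-s_0,i_0}$ has total degree $-1$, and it is the only such term with $i>0$. Since $H^{-1}(\mathcal C)=0$, we obtain an exact sequence
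$$0\to E_{s_0}^{-s_0,i_0}\to\mathcal T\to C\to0.$$
It remains to show that the differentials into $E^{-s_0,i_0}$ vanish from the second page on.

We have $\mathbb C[A]=\operatorname{Sym}^\bullet(U\otimes V^*)$. So every $GL(U)$-constituent $\mathbb S_\lambda U$ of column $j$ of (3) has at least $j$ rows. It suffices to show that no constituent of $\mathcal N$ has more than $s_0$ rows.

The part of $\mathcal N$ of degree $m$ in $A$ is a quotient of a sum of copies of
$$(\wedge^{s_0}U\otimes U^{\otimes m})\Big/\sum_{l=1}^m\operatorname{im}\epsilon_l,$$
where $\epsilon_l$ comultiplies $\wedge^{s_0+1}U$ into $\wedge^{s_0}U$ and the $l$-th factor $U$. The numerator is the weight space of weight $(s_0,1,\dots,1)$ in the Cauchy decomposition
$$\wedge^\bullet(U\otimes\mathbb C^{1+m})=\bigoplus_\lambda\mathbb S_\lambda U\otimes\mathbb S_{\lambda'}\mathbb C^{1+m}.$$
Number the coordinates of $\mathbb C^{1+m}$ from 0. Up to sign, $\epsilon_l$ is the lowering operator $e_{l0}\in\mathfrak{gl}_{1+m}$. These operators generate $\mathbb S_{\lambda'}\mathbb C^{1+m}$ from the weight spaces whose 0-th entry is $\lambda'_1$. If $\lambda'_1>s_0$, their images therefore fill our weight space, and $\mathbb S_\lambda U$ does not occur in the quotient. ∎

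**Proof of Theorem C.** For $s<s_0$ use Theorem B(1). Otherwise, pull back Proposition 6.1 by the flat map $\Phi$. By Lemma 2.2, $\Phi^*C$ is free of rank $\mu_\Delta$ over $\mathcal O_\Lambda$.

For $\mathrm{Sym}_4$ and $\mathrm{Sq}_3$, the sequence therefore remains exact on setting $t=0$. By (11), $\tau=\mu_\Delta+\dim\Omega^{s-s_0}_\Sigma$.

For $\mathrm{Sk}_6$ and $s=9$, we have $\mathcal N=R[A]/(x)$. So $\Phi^*\mathcal N$ is resolved by the Koszul complex on the entries of $M_t$. Setting $t=0$ gives the exact sequence
$$0\to H_1(M)\to T^1(M)\to\mathbb C^{\mu_\Delta}\to\mathcal O_\Sigma\to0,$$
and the formula follows. ∎

**Proof of Theorem B(2).** First let $n=n_0$, and take a jet $(0,A)$ with $\operatorname{rk}A\le s_0$. It lies in $\operatorname{supp}\mathcal N$. For $\mathrm{Sym}_4$ and $\mathrm{Sq}_3$, it is bad by (1) and Proposition 6.1.

For $\mathrm{Sk}_6$, suppose it is good. Then $\mathcal T\to C$ is injective there by (1), so $\operatorname{pd}\mathcal N\le s+1$ there. This is impossible, since $\operatorname{supp}\mathcal N$ has codimension $15+6(s-9)>s+1$.

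For $n\ge n_0$, the reduction of §2 now shows that $(x,A)$ is bad whenever $\operatorname{corank}x=n_0$ and $\operatorname{rk}A\le s_0$. Bad jets form a closed set, so the same holds when $\operatorname{corank}x\ge n_0$. Finite germs with these jets exist by Lemma 2.1. ∎

## 7. Linear syzygies and Theorem D

**Proposition 7.1.** For all $e\ge0$ and $p\le d_0$, the space $\operatorname{Tor}_p^R(I_e,\mathbb C)$ is concentrated in degree $e(r-1)+p$.

*Proof.* We may assume $e\ge1$. The element $\theta$ is a diagonal entry of $xy$, so it kills the Koszul homology $H_p(x;\mathcal R)$. Hence this homology injects into $H_p(x;\mathcal R/\theta\mathcal R)$. In other words,
$$\operatorname{Tor}_p(I_e,\mathbb C)\hookrightarrow\operatorname{Tor}_p(I_e/fI_{e-1},\mathbb C).$$

By (8), the constituents of $I_e/fI_{e-1}$ are the $\lambda$ with $\sum(e-\lambda_i)_+=e$. Let $\sigma$ be the tail of $\lambda$ formed by its parts less than $e$. Multiplication by a linear form adds a box to $\lambda$, and adding a box to the tail gives zero in the quotient. By Lemma 4.1, the quotient is thus a direct sum of modules $\mathcal M(\sigma,e)$ with $\sigma_1<e$. Each has lowest degree $e(r-1)$.

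Fix one of them. Put $\xi=\ker(V^*\to\eta)$ and $\mathcal E=D^e\otimes\nu_\sigma$. The Koszul complex on $G\times V$ gives, by [W, Theorem 5.1.2],
$$\operatorname{Tor}_p(\mathcal M(\sigma,e),\mathbb C)_{e(r-1)+m}=H^{m-p}(G,\wedge^m\xi\otimes\mathcal E).$$
So we must prove that
$$i>0\ \text{ and }\ H^i(G,\wedge^m\xi\otimes\mathcal E)\ne0\quad\Longrightarrow\quad m-i>d_0.\tag{12}$$
Let $q$ be the rank of $Q$. We may assume $q>0$, since otherwise $G$ is a point. After twisting by the character of $f^{-e}$, we have $\mathcal E=\nu_{\sigma-e}$. All entries of all its weights are at most $-\kappa$, where $\kappa=2$ for Sym and $\kappa=1$ otherwise.

**A basic estimate.** Work on one Grassmannian. Suppose a bundle $\mathcal A$ has a finite left resolution whose $h$-th term is a sum of bundles $\mathbb S_\alpha S$, with $\alpha$ a partition of $m'+h$. Suppose $H^i(\mathcal A\otimes\mathcal E)\ne0$ with $i>0$. Then, for some $h$, the $h$-th term tensored with $\mathcal E$ has a constituent $\mathbb S_\gamma S$ with $H^{i+h}\ne0$. By Bott's theorem, $i+h=uq$ and $\gamma_u\ge q+u$ for some $u\ge1$. Hence
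$$u(q+u)\le\gamma_1+\dots+\gamma_u\le m'+h-\kappa u,\qquad\text{so}\qquad m'-i\ge u^2+\kappa u.\tag{13}$$

**Skew case.** The sequence $0\to\operatorname{Sym}^2S\to S\otimes W\to\xi\to0$ gives a resolution of $\wedge^m\xi$ with terms $\operatorname{Sym}^h(\operatorname{Sym}^2S)\otimes\wedge^{m-h}(S\otimes W)$. By (13), $m-i\ge2$.

**Square case.** Write $\mathcal E=\mathcal E_1\boxtimes\mathcal E_2$. The sequence $0\to S_1\otimes W_2\to\xi\to Q_1\otimes S_2\to0$ filters $\wedge^m\xi$ with quotients
$$\wedge^{m-l}(S_1\otimes W_2)\otimes\mathbb S_\beta Q_1\otimes\mathbb S_{\beta'}S_2,\qquad|\beta|=l.$$
Since $\beta'_1\le q$, the bundle $\mathbb S_{\beta'}S_2\otimes\mathcal E_2$ has no higher cohomology. Resolve $\mathbb S_\beta Q_1$ by the Schur complex of $S_1\to W_1$, whose $h$-th term has degree $h$ in $S_1$. Then (13), with $m'=m-l$, gives $m-i\ge l+2$.

It remains to exclude $m-i=2$. In that case $l=h=0$, $u=1$, $m=q+2$ and $\gamma_1=q+1$. This value of $\gamma_1$ can arise only from the summand $\operatorname{Sym}^mS_1\otimes\wedge^mW_2$ of $\wedge^m(S_1\otimes W_2)$.

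By Bott's theorem, every $GL(W_1)$-highest weight of the cohomology then has the form $(1^{q+1},\gamma_2,\dots)$. Every $GL(W_2)$-constituent lies in $\wedge^mW_2\otimes\mathbb S_{(0^q,\sigma-e)}W_2$. By Pieri's rule, its $(q+1)$-st entry is at most 0. But transposition preserves $\mathcal M(\sigma,e)$, so its Tor spaces are symmetric in $W_1$ and $W_2$. Hence the cohomology is zero.

**Symmetric case.** The sequence $0\to\wedge^2S\to S\otimes W\to\xi\to0$ gives a resolution $\mathcal B$ of $\wedge^m\xi\otimes\mathcal E$ with
$$\mathcal B_h=\operatorname{Sym}^h(\wedge^2S)\otimes\wedge^{m-h}(S\otimes W)\otimes\mathcal E,\qquad0\le h\le m.$$
Suppose (12) fails, so that $m-i\le4$. Then (13) forces $u=1$, whence $i\le q$ and $m\le q+4$. All constituents $\mathbb S_\gamma S$ of $\mathcal B$ satisfy $\gamma_1\le m-2\le q+2$.

The differential removes a box from $\gamma$. So the constituents with $\gamma_1\le w$ form a subcomplex $\mathcal B^{\le w}$. Put $\mathcal B^w=\mathcal B^{\le w}/\mathcal B^{\le w-1}$. The terms of $\mathcal B^{\le q}$ have no higher cohomology. We therefore need only examine $\mathcal B^{q+2}$ and $\mathcal B^{q+1}$.

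Let $\varphi:\mathbb F\to G$ be the bundle of hyperplanes $S'\subset S$, and put $\ell=S/S'$. The pull-back of $\mathcal B$ is filtered by the degree in $\ell$; denote the graded pieces by $\mathrm{gr}_w$. The top piece of $\mathbb S_\gamma S$ is $\ell^{\gamma_1}\otimes\mathbb S_{(\gamma_2,\dots)}S'$, whose derived direct image is $\mathbb S_\gamma S$. Hence
$$\mathcal B^w=\mathbf R\varphi_*\,\mathrm{gr}_w(\mathcal B^{\le w}).$$

The associated graded of the two-term complex $[\wedge^2S\to S\otimes W]$ is
$$[\wedge^2S'\to S'\otimes W]\ \oplus\ \ell\otimes[S'\to W].$$
The $l$-th exterior power of the second summand resolves $\ell^l\otimes\wedge^l(W/S')$, which vanishes for $l>q+1$. Since $\mathcal E$ has degree at most $-2$ in $\ell$, the complex $\mathrm{gr}_w\mathcal B$ is exact for $w\ge q$. In particular $\mathcal B^{q+2}$ is exact.

The raising operators $\operatorname{Hom}(S',\ell)$ act by derivations and commute with the graded differential. They give a map of exact complexes
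$$\mathrm{gr}_{q+1}\mathcal B\to\ell^{-1}\otimes S'\otimes\mathrm{gr}_{q+2}\mathcal B.$$
In an irreducible representation only the top piece is killed by all these operators. So the kernel of this map is $\mathrm{gr}_{q+1}(\mathcal B^{\le q+1})$.

By the branching rule and Pieri's rule, the cokernel has one summand $\ell^{q+1}\otimes\mathbb S_{(q+3,\gamma_3,\dots)}S'$ for each constituent with $\gamma_1=\gamma_2=q+2$, and no others. Since $\gamma_1+\dots+\gamma_u\le m+h-2u$ for every $u$, such a constituent requires $h=m=q+4$, and its further entries are negative. By Bott's theorem on $\mathbb F$, this summand has cohomology only in degree $2q+1$.

The kernel is quasi-isomorphic to the cokernel shifted by $[-2]$. So $\mathcal B^{q+1}$ can have hypercohomology only for $m=q+4$, and only in degree
$$i=(2q+1)-m+2=q-1.$$
Then $m-i=5$, a contradiction. This proves (12). ∎

**Proof of Theorem D.** Let $F_\bullet$ be the minimal bigraded free resolution of $\mathcal R$ over $\mathbb C[x,y]$. By (9) and Proposition 7.1, $H_p(y;\mathcal R)$ is concentrated in $y$-degree $p$ for $p\le d_0$. The spectral sequence
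$$H_i(x;H_j(y;\mathcal R))\Rightarrow H_{i+j}(x,y;\mathcal R)$$
shows that $F_p$ is generated in $y$-degrees between 0 and $p$ for $p\le d_0$.

Localise at a jet $(0,A)$ with $\operatorname{rk}A=N-d$. If $d=0$, then $\mathcal T=0$, so let $d\ge1$. Regard the $g_l$ as linear forms in $y$. Some $N-d$ of them are independent at the jet and cut out a $\mathbb P^{d-1}$ over the local ring.

Restrict $\widetilde F_\bullet(1)$ to this $\mathbb P^{d-1}$ and tensor it with the Koszul complex on the remaining $g_l$. Call the result $\mathcal G_\bullet$. Since $\mathbf R\psi_*\mathcal O_X=\widetilde{\mathcal R}$, we have
$$\mathcal C\simeq\mathbf R\Gamma(\mathbb P^{d-1},\mathcal G_\bullet).$$
For $p\le d_0$, $\mathcal G_p$ is a sum of line bundles of degrees between $1-p$ and 1. The cokernel of $H^0(\mathcal G_1)\to H^0(\mathcal G_0)$ is therefore the part of $\mathcal R[A]/(g_1,\dots,g_s)$ of $y$-degree 1, which is $\mathcal T$.

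Suppose $d\le d_0$. A group $H^i(\mathcal G_p)$ with $i>0$ can be nonzero only if $i=d-1$ and $p\ge d+1$. Its total degree $i-p$ is then at most $-2$. Hence $H^{>0}(\mathcal C)=0$ and $C=\mathcal T$. By Lemma 3.1, the jet is good.

**Optimality.** For $\mathrm{Sym}_4$ and $\mathrm{Sq}_3$ we have $N-d_0-1=s_0$, so Theorem B(2) applies.

For $\mathrm{Sk}_6$, take $s=13$ and $d=2$. Choose $A$ so that $(\operatorname{im}A)^\perp$ is a pencil of skew matrices $y$ with a common kernel vector $v\ne0$. Now $H^1(\mathcal G_p)=0$ for $p\le1$. Since $H^{-1}(\mathcal C)=0$, the hypercohomology spectral sequence gives
$$0\to\mathcal K\to\mathcal T\to C\to0,\qquad\mathcal K=\operatorname{coker}\big(H^1(\mathcal G_3)\to H^1(\mathcal G_2)\big).$$
The module $\mathcal K$ is supported over $\Delta$. By (1), it suffices to prove that $\mathcal K\ne0$. Its fibre at the jet is $H^1$ of the restriction of $\operatorname{coker}(\mathcal G_3\to\mathcal G_2)$ to the pencil, with $x=0$.

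At $x=0$ the complex splits according to $x$-degree. Since $\mathcal R_{0,*}=\mathbb C[y]$, no $F_p$ with $p\ge1$ has a generator of $x$-degree 0. So by (9), the part of $F_3\to F_2$ of $x$-degree 1 is the corresponding map in the minimal resolution of $I(2)$. This is the Józefiak–Pragacz map (see [GM])
$$\mathfrak{sl}_6(-4)\to\mathrm{Sym}_6(-3)\oplus\mathrm{Sym}_6(-2),$$
whose first component is $\zeta\mapsto y\zeta+(y\zeta)^{\mathsf T}$.

On the pencil, evaluating this first component at $(v,v)$ gives zero. Hence the restriction of $\operatorname{coker}(\mathcal G_3\to\mathcal G_2)$ surjects onto $\mathcal O_{\mathbb P^1}(-2)$. Since $H^1(\mathbb P^1,\mathcal O(-2))\ne0$, we get $\mathcal K\ne0$. So the jet is bad, and Lemma 2.1 provides a finite germ with this jet. ∎
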